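# Arbitrary space-time order in a driven-dissipative frustrated magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a periodically driven classical transverse-field Ising magnet have shown period-doubled phases that also break lattice symmetries. This work proves that the same magnet, coupled to the same bath, is universal for space-time order. For every degree of frustration, every positive temperature and every periodic space-time pattern of the magnetization, some uniform periodic modulation of the exchange and the transverse field makes that pattern a stable phase. The lifetime is infinite on the infinite lattice and at least exponential in the linear size on a torus. The order survives arbitrary weak perturbations. Examples include responses of every period, alternating ferromagnetic and tripartite stripe order, and intertwined space-time symmetries such as time screws.

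*Introduction –* A periodically driven magnet can break the symmetries of its lattice and of its drive together. Yue and Cai [1] studied this in a classical Ising-coupled magnet with Gilbert damping and thermal noise. Their simulations, with linear sizes up to 120, showed an antiferromagnetic discrete time crystal (AF-DTC) and, with frustration, a period-doubled alternation of ferromagnetic (FM) and tripartite stripe order. They asked for states whose symmetry is not a direct product of spatial and temporal parts, as in the space-time groups of Refs. [2]. Luo [3] found such order numerically in a chain whose drive is already a travelling wave. There the lifetime is finite and thermally activated, as in other classical time crystals [4], and true long-range order at positive temperature was left open.

Stability under noise can be obtained from Toom's error-correcting rule [5,6]. Machado et al. [7] built this rule into a Floquet–Langevin Hamiltonian and tested the required error bound numerically. Stahl, Lake and Khemani [8] proved that driven Glauber spins can simulate any probabilistic cellular automaton. In both constructions the Hamiltonian is designed for the rule, with several variables per site and couplings that carry the rule's preferred direction. The magnet of Ref. [1] has one spin per site and one reciprocal, inversion-symmetric coupling.

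We show that this magnet needs no additional interaction. Two global waveforms suffice to select any periodic space-time order and to protect it forever.

*Model and method –* Unit vectors $\mathbf s_j$ occupy an $L\times L$ torus or the infinite square lattice ($L=\infty$). The Hamiltonian is

$$H(t)=\frac{V(t)}2\sum_{j,l}A_{jl}\,s_j^xs_l^x-h(t)\sum_j s_j^z .\tag{1}$$

Here $A_{jl}=1$ for nearest neighbors, $A_{jl}=\lambda\in[0,1]$ for $l-j=\pm(1,1)$, and $A_{jl}=0$ otherwise. The value $\lambda=1$ gives the triangular lattice. The spins obey the Stratonovich equation

$$\dot{\mathbf s}_j=\mathbf h_j\times\mathbf s_j-\eta\,\mathbf s_j\times(\mathbf s_j\times\mathbf h_j),\qquad \mathbf h_j=-\frac{\partial H}{\partial\mathbf s_j}+\boldsymbol\xi_j ,\tag{2}$$

where $\langle\xi_j^a(t)\xi_l^b(t')\rangle=\mathcal D^2\delta_{ab}\delta_{jl}\delta(t-t')$ and $\mathcal D^2$ is proportional to the temperature. These are the equations of Ref. [1], except that both $V$ and $h$ may now be arbitrary functions of period $t_0$.

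Let $\Gamma$ be the group generated by the lattice symmetries of $A$, the flip $(s^x,s^y)\to(-s^x,-s^y)$, and the time shift by $t_0$. A *pattern* is any function $\varphi_j(n)\in[-1,1]$ that is periodic in $j_x$, $j_y$ and the integer $n$.

**Theorem.** *Fix $\lambda\in[0,1]$, $\eta>0$, $0<\mathcal D_1\le\mathcal D_2$, a pattern $\varphi$ and $\epsilon>0$. There are a piecewise constant periodic drive $(V,h)$ and $\delta_0>0$ such that the following holds for every $\mathcal D\in[\mathcal D_1,\mathcal D_2]$ and every image $\varphi'$ of $\varphi$ under $\Gamma$.*

*(a) Let $L$ be a sufficiently large multiple of the spatial periods of $\varphi$, or $L=\infty$. There is an initial configuration for which*

$$\mathbb P\big(|s_j^x(nt_0)-\varphi'_j(n)|>\epsilon\big)\le\epsilon+n\,e^{-L/2}\qquad\text{for all }j\text{ and }n\ge1.\tag{3}$$

*The bound persists if every initial spin is displaced by at most $\delta_0$, and if arbitrary nonanticipating fields of size at most $\delta_0$ are added to the $\mathbf h_j$.*

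*(b) Let $L=\infty$, with no added field and $\epsilon$ small. There is a state of the dynamics, defined for all real times, that satisfies (3) for all $n\in\mathbb Z$. Its symmetry group in $\Gamma$ is exactly the stabilizer of $\varphi'$.*

The added fields may depend on position, time and the spins. They therefore cover weak disorder, weak extra couplings, small amplitude errors and a symmetry-breaking longitudinal field. For $L=\infty$, Eq. (3) gives long-range order in space and time at all separations:

$$\big|\langle s_j^x(nt_0)\,s_l^x(n't_0)\rangle-\varphi'_j(n)\varphi'_l(n')\big|\le6\epsilon .\tag{4}$$

The full proof is in the supplementary material. It has three steps.

1. Global pulses, a resource familiar from Ref. [9], implement maps $p\mapsto Bf(p)$ of a real field. Here $B$ is a fixed polynomial in $A$ and $f$ is any odd continuous function. The damping makes this possible.
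2. Thermal noise gives nearby spins distinct labels. With these labels the maps above compute any symmetric local rule. This step borrows injective sum aggregation [10] and random identifiers [11] from the theory of graph neural networks.
3. Each spin stores one bit for every image of $\varphi$ and every orientation of Toom's rule. Running all orientations together respects $\Gamma$, while each one separately corrects errors.

*Frustration-free case: time crystals of every period –* Take $\lambda=0$ and $\varphi_j(n)=(-1)^{j_x+j_y+n}$. The staggered magnetization then satisfies

$$\big\langle|m_A(nt_0)-(-1)^n|\big\rangle\le3\epsilon+2ne^{-L/2}.$$

This is the AF-DTC order seen in Ref. [1], now with a proven lifetime. Replacing $(-1)^n$ by $\cos(2\pi n/N)$ gives a response of any period $N$. The period is therefore not limited by the $\mathbb Z_2$ spin symmetry.

*Fully frustrated case: alternating and intertwined orders –* Take $\lambda=1$ and $\mathbf Q_0=(2\pi/3,2\pi/3)$. Let $m_F$ be the uniform magnetization and $m_3$ the spatial average of $s_j^x\sin(\mathbf Q_0\cdot j)$. Choose

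$$\varphi_j(0)=1,\qquad\varphi_j(1)=\tfrac2{\sqrt3}\sin(\mathbf Q_0\cdot j),\qquad\varphi_j(n+2)=-\varphi_j(n).$$

Up to errors of order $\epsilon$, the pair $(m_F,m_3)$ cycles through $(1,0)$, $(0,1/\sqrt3)$, $(-1,0)$ and $(0,-1/\sqrt3)$. This is the sequence of orders in Ref. [1], with both order parameters saturated. Here the alternation between FM and stripe order is itself spontaneous, since the drive treats all four steps alike.

Next choose the travelling stripe

$$\varphi_j(n)=\tfrac2{\sqrt3}\sin\!\big[\tfrac{2\pi}3(j_x+j_y-n)\big].$$

A translation by $(d_x,d_y)$ combined with $n'$ periods is unbroken exactly when $d_x+d_y\equiv n'\pmod3$. The purely spatial and purely temporal translations generate only an index-three subgroup of this group, and the spin flip supplies no further translation symmetry. The symmetry is thus intertwined, although the drive is uniform.

Finally, let $\varphi$ cycle through $(-1)^{j_x}$, $(-1)^{j_y}$ and $(-1)^{j_x+j_y}$. A $60^\circ$ rotation of the triangular lattice combined with one period is a symmetry, while neither operation is one alone. This is a spontaneous time screw.

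*Discussion –* Frustration does not restrict which orders can be stabilized, since every pattern occurs for every $\lambda$. Damping and noise are both used as resources, which is why the theorem assumes $\eta>0$ and $\mathcal D_1>0$. High temperatures require strong, fast pulses. By rescaling time, one can instead keep $|V|$ and $|h|$ below any given bound and work in a window of low temperatures.

The result is an existence theorem. The drive contains many pulses of both signs in $V$ and $h$, and we give no bound on their number. We do not settle the stability of the particular cosine drive with constant $h$ simulated in Ref. [1]. The initial state is prepared, and we claim neither ordering from a random start nor uniqueness of the state in (b).

*Conclusion and outlook –* One two-body magnet with two global controls realizes every periodic space-time pattern as a stable phase at positive temperature. Natural next questions are whether $h$ can be held constant, and how few pulses are needed for the simplest intertwined phases.

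---

# Supplementary material

Section I determines which operations the drive can perform despite the noise. Section II assembles them and proves the theorem. All estimates are uniform in $L$, in the initial state and in $\mathcal D\in[\mathcal D_1,\mathcal D_2]$.

## I. Details about the control of the spins

### A. Coordinates and faults

Let $d$ be the graph distance of $A$, and $\Lambda(j,r)$ the closed ball of radius $r$ about $j$. The row sums of $A$ are at most 6. The automorphisms of the weighted graph $A$ are the usual lattice symmetries, and only the identity fixes a site and all its neighbors.

Put $w=(s^x+is^y)/(1+s^z)$ and $\mu=i-\eta$. A unit field along $z$ gives $\dot w=\mu w$, and one along $x$ gives $\dot w=-\mu(1-w^2)/2$. Without noise, Eq. (2) becomes

$$\dot w=h\,\mu w+V\,X(w),\qquad X(w)_j=\mu(1-w_j^2)\,\big(A\chi(w)\big)_j,\qquad\chi(w)=\frac{\operatorname{Re}w}{1+|w|^2}.$$

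The flip acts as $w\to-w$. A *pulse sequence* is a finite product of the flows of $\mu w$ and $X$, run for times of either sign. Conjugating $X$ by a field pulse gives the flow of

$$X_\theta(w)=\mu(\zeta^{-1}-\zeta w^2)\,A\chi(\zeta w),\qquad\zeta=e^{\mu\theta}.\tag{S1}$$

On the spheres, all of these are smooth vector fields of range one. During a *wait* we set $V=h=0$. By rotational invariance, the noise then moves the spins as independent spherical Brownian motions.

A *fault field* assigns an integer $R_l\ge0$ to each site. It *spoils* $j$ if $d(j,l)<R_l$ for some $l$. It is *$\alpha$-rare* if, conditionally on the past,

$$\mathbb P(R_l\ge r_l\text{ for all }l\in S)\le\alpha^{\sum_{l\in S}r_l}\tag{S2}$$

for all finite $S$ and all $r_l\ge1$. We use three facts.

- **(R1)** The maximum of two $\alpha$-rare fields is $2\sqrt\alpha$-rare. To see this, sum over the ways of dividing $S$ between the two fields. In each division one field carries at least half of $\sum r_l$.
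- **(R2)** Adding $r$ to all nonzero radii gives an $\alpha^{1/(1+r)}$-rare field.
- **(R3)** Suppose faults have a fixed radius, and each is determined by the past and the noise within a fixed distance. They are then as rare as desired once the probability of a single fault is small. Indeed, a fixed fraction of any $S$ gives independent events.

Thus a fixed number of these operations preserves arbitrarily good rareness.

### B. Pulses in the presence of noise

**Lemma 1.** *Fix a wait of length $t_w\ge0$, a pulse sequence $\Phi$, and $\delta,\alpha>0$. Let $\tilde{\mathbf s}_l$ be the endpoints of the free Brownian motions during the wait. If the pulses that follow are fast enough and $\delta_0$ is small enough, every final spin not spoiled by an $\alpha$-rare field lies within $\delta$ of $\Phi(\tilde{\mathbf s})_j$.*

*Proof.* The noise at site $l$ alone generates a flow of diffeomorphisms $\psi^l_t$ of the sphere [12]. These flows are independent for different sites. The variable $(\psi^l_t)^{-1}\mathbf s_l$ obeys an ordinary differential equation, whose vector field is the pullback of the drift by $\psi_t^l$.

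During the wait, the drift is only the added field. Hence $|\mathbf s_l-\tilde{\mathbf s}_l|\le\delta_0\Xi_l$, with $\Xi_l$ finite and determined by the noise at $l$.

Restart the flows when the pulses begin. Call $l$ *hot* if $\delta_0\Xi_l>\beta$, or if $\psi^l$ deviates from the identity by more than $\beta$ in $C^1$ during the pulses.

Suppose $\Lambda(j,R)$ contains no hot site, and use the pulse area as time. At distances less than $R$ from $j$, the transformed equation differs from the noiseless one by $O(\beta)$. At distance $R$, two spins differ by at most 2. Gronwall's inequality with weights $e^{-d(j,l)}$ bounds the final error at $j$ by $K_\Phi(\beta+e^{-R})$.

Choose $R$ and $\beta$ to make this less than $\delta$, and give hot sites the radius $R+1$. The probability of being hot tends to zero with $\delta_0$ and the duration of the pulses, so (R3) applies. ∎

Let $F$ be a translation-invariant map such that $F(w)_j$ is a continuous function of $w$ on $\Lambda(j,r)$. We call $F$ *realizable with range $r$* if, for all $\rho,\delta,\alpha>0$, some drive segment and some $\delta_0$ achieve the following:

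> From any initial state $w$, the final value at $j$ is within $\delta$ of $F(w)_j$, provided $|w|\le\rho$ on $\Lambda(j,r)$ and $j$ is not spoiled by a certain $\alpha$-rare field.

Realizable maps compose, and their ranges add. One chooses the later segment first, then the accuracy of the earlier one by uniform continuity, and applies (R1) and (R2).

### C. Linear maps

**Lemma 2.** *Let $q(z)=q_2z^2+q_3z^3$ be real. The maps $w\mapsto q(A)\operatorname{Re}w$ and $w\mapsto q(A)\operatorname{Im}w$ are realizable with range $\deg q$.*

*Proof.* **Linear parts.** The linearization of a pulse sequence at $w=0$ is $U(A)$, where $U(z)$ is an entire $2\times2$ matrix function acting on $(\operatorname{Re}w,\operatorname{Im}w)$. Let $\mathcal U$ be the closure of these functions under uniform convergence on discs.

The field $X_\theta$ linearizes to $z\frac\mu2(w+e^{-2i\theta}\bar w)$. By the Trotter and commutator formulas, $\mathcal U$ contains the exponentials of the real Lie algebra that these maps generate. Their span contains $z\mu w$ and $zb\bar w$ for every $b\in\mathbb C$.

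The commutator of $\mu w$ with $b\bar w$ is $2ib\bar w$, and that of $\bar w$ with $i\bar w$ is $-2iw$. The algebra therefore contains $z^2\mathfrak{sl}_2(\mathbb R)$ and, after one more commutator, $z^3\mathfrak{sl}_2(\mathbb R)$. For nilpotent $\mathsf n$ it follows that

$$e^{\mu\theta}\big(1+e^{\eta\theta}q(z)\mathsf n\big)=e^{\mu\theta}+e^{i\theta}q(z)\mathsf n\in\mathcal U .$$

Take $\mathsf nw=\operatorname{Im}w$ with $\theta\in2\pi\mathbb Z$, or $\mathsf nw=i\operatorname{Re}w$ with $\theta\in-\pi/2+2\pi\mathbb Z$. Letting $\theta\to\infty$ shows that $q(z)P\in\mathcal U$ for $P=\operatorname{Im}$ and for $P=\operatorname{Re}$.

**Spins near the south pole.** Begin with a wait so short that a spin with $|w_l|\le\rho$ rarely moves appreciably. Each exception is a fault of radius $1+\deg q$.

After the wait, each spin has a bounded density on the sphere, so $\mathbb P(|\tilde w_l|>x)\le Kx^{-2}$. Choose $\rho'$ with $K\rho'^{-2}\le\alpha$. Let $R_l$ be the least integer $R\ge0$ with $|\tilde w_l|\le\rho'\alpha^{-R}$. These radii are independent and satisfy (S2). At a site $j$ that they do not spoil,

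$$|\tilde w_l|\le\rho'\alpha^{-d(j,l)}\qquad\text{for all }l.\tag{S3}$$

Choose a pulse sequence $\Phi$ whose linear part satisfies $\|U(z)-q(z)P\|\le\delta'$ for $|z|\le12/\alpha$. Cauchy's estimates and (S3) give

$$\big|\big(U(A)\tilde w-q(A)P\tilde w\big)_j\big|\le\sum_{k\ge0}\delta'(\alpha/12)^k\,6^k\rho'\alpha^{-k}=2\delta'\rho'.$$

**Removing the nonlinearity.** For $N=e^{2\pi\eta n}$ with integer $n$, the map $\Phi_N(w)=N\Phi(w/N)$ is again a pulse sequence.

Start $\Phi$ from $\tilde w/N$. By (S3) and Gronwall's inequality with weights $\alpha^{d(j,l)}$, spin $l$ stays within $O(\alpha^{-d(j,l)}/N)$ of the north pole.

The variables $s^x_l+is^y_l$ then obey the linearized equation up to $O(\alpha^{-2d(j,l)}/N^2)$. They also start within that distance of $2\tilde w_l/N$. A second Gronwall estimate, with weights $\alpha^{2d(j,l)}$, gives

$$\Phi_N(\tilde w)_j=(U(A)\tilde w)_j+O(1/N).$$

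Choose $\delta'$ small, then $N$ large. Lemma 1 and (R1) complete the proof. ∎

### D. Nonlinear layers

For a number $\kappa\in(0,1/8)$, to be fixed below, put

$$C=A^3+\kappa A^4,\qquad B=A^2C .$$

The row sums of $C$ are less than 400.

**Lemma 3.** *For every odd continuous $f:\mathbb R\to\mathbb R$, the layer $w\mapsto Cf(A^2\operatorname{Re}w)$ is realizable with range 6. On the variable $p=A^2\operatorname{Re}w$ it acts as $p\mapsto Bf(p)$.*

*Proof.* Set $\theta_m=2\pi m-\arg\mu$ and $a_m=e^{-\eta\theta_m}$ for integers $m\geq 0$. Then $\zeta=a_m\bar\mu/|\mu|$, so $\mu\zeta$ is real. For a real field $p$, the term containing $p^2$ in (S1) is therefore real.

We also have $\operatorname{Im}(\mu/\zeta)=-2\eta/(a_m|\mu|)$ and $\operatorname{Re}\zeta=-a_m\eta/|\mu|$. Hence

$$\operatorname{Im}X_{\theta_m}(p)=A\,g_m(p),\qquad g_m(p)=\frac{2\eta^2}{1+\eta^2}\,\frac{p}{1+a_m^2p^2}.\tag{S4}$$

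Since $a_m\to0$, expanding in $a_m^2$ shows successively that $p,p^3,p^5,\dots$ lie in the closed span of the $g_m$ on any bounded interval. We may therefore approximate $f$ uniformly on $|p|\le36\rho$ by a finite sum $g=\sum_mk_mg_m$.

For small $\nu>0$, apply three segments.

1. Produce $p=A^2\operatorname{Re}w$ with accuracy $\nu^2$, by Lemma 2.
2. Run each $X_{\theta_m}$ for time $\nu k_m$, with accuracy $\nu^2$, by Lemma 1.
3. Apply $\nu^{-1}(A^2+\kappa A^3)\operatorname{Im}$ with accuracy $\nu$, by Lemma 2.

In step 2 every spin moves by $O(\nu)$ on its sphere, whatever the configuration. So, wherever step 1 succeeded on $\Lambda(j,1)$, Eq. (S4) gives

$$\operatorname{Im}w_j=\nu\,(Ag(p))_j+O(\nu^2).$$

The output of step 3 is then $Cg(p)+O(\nu)$. The ranges of the three steps are 2, 1 and 3, independently of $\nu$. ∎

### E. Arbitrary symmetric local rules

We need three properties of $B=A^5+\kappa A^6$.

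First, $B_{jl}>0$ exactly when $d(j,l)\le6$.

Second, for $l\ne0$,

$$(A^6)_{00}-(A^6)_{0l}=\tfrac12\|A^3(\delta_0-\delta_l)\|_2^2>0 .$$

Positivity holds because a product of nonzero Laurent polynomials is nonzero. For the same reason, any finitely many rows of $A^2$, or of $C$, are linearly independent. We can now fix $\kappa$ so that $B_{00}\ne B_{0l}$ for all $l\ne0$.

Third, $z^5+\kappa z^6$ is strictly increasing on $[-6,6]$, so $A$ is a function of $B$. Every permutation of $\mathbb Z^2$ that preserves $B$ is therefore a lattice symmetry.

A *signed alphabet* is a finite set with an involution $a\to-a$ without fixed points. A configuration is *separated* on a set of sites if no two of its symbols there are equal or opposite.

A *code* is an odd real function $v$ on the alphabet whose values, one from each opposite pair, are linearly independent over $\mathbb Q(\lambda,\kappa)$. Codes are dense among odd functions.

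If $a$ is separated on $\Lambda(j,6)$, linear independence shows that

$$(Bv(a))_j\ \text{ determines the list }\ \{(a_l,B_{jl}):l\in\Lambda(j,6)\}.\tag{S5}$$

In particular it determines $a_j$, which is the symbol of weight $B_{00}$.

**Lemma 4.** *For every $r$ there is $k$ with the following property. Let $v_0$ be a code on any signed alphabet. Let $F(a)_j$ be a real function of $a$ on $\Lambda(j,r)$ that is odd and commutes with lattice symmetries. There are odd continuous $f_1,\dots,f_k$ such that the recursion*

$$p^{(1)}=Bv_0(a),\qquad p^{(t+1)}=Bf_t(p^{(t)})$$

*gives $f_k(p_j^{(k)})=F(a)_j$ whenever $a$ is separated on $\Lambda(j,6k)$.*

*Proof.* Let $a^{(1)}_j$ be the list in (S5). These lists form a new signed alphabet. Because $a_j^{(1)}$ determines $a_j$, separation is inherited.

Choose a code $v_1$ on the lists. The assignment $p_j^{(1)}\mapsto v_1(a_j^{(1)})$ is an odd function on a finite set of reals. Extend it to an odd continuous $f_1$, and iterate.

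After $k$ steps, $p_j^{(k)}$ determines the first lists $a_l^{(1)}$ of all sites $l\in\Lambda(j,6k-6)$, where sites are identified by their distinct symbols. Suppose two separated configurations give the same value of $p^{(k)}$. Matching equal symbols then defines a bijection between the two balls of radius $6k-6$ that preserves the center and $B$.

For large $k$, every such bijection agrees with a lattice symmetry on the ball of radius $r$. Otherwise, a diagonal subsequence would converge to a permutation of $\mathbb Z^2$ that preserves $B$ but is not a lattice symmetry. This choice of $k$ depends only on $r$ and $B$.

Hence $F(a)_j$ is an odd function of the finitely many values of $p_j^{(k)}$. Extend this function to $f_k$. ∎

## II. Stability of the space-time order

### A. Toom's rule with extended faults

Toom's rule replaces the bit at $j$ by the majority over $j+\Delta_0$, where $\Delta_0=\{(0,0),(1,0),(0,1)\}$. We use the following form of its stability theorem [5,13].

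> Start from all zeros, and follow the rule except on a random set of space-time points. Suppose this set contains any given finite set $S$ with probability at most $\beta^{|S|}$. For $\beta$ below an absolute constant, a given bit equals one after $t$ steps with probability at most $96\beta+te^{-L}$.

This product bound is the only probabilistic input in the proof in Ref. [13].

**Lemma 5.** *Let a fault field on space-time points satisfy (S2), with each fault spoiling sites at its own time. Let $E_{-1}=\emptyset$. Suppose that $j\in E_n$ only if $j$ is spoiled at time $n$ or at least two sites of $j+\Delta_0$ lie in $E_{n-1}$. For small $\alpha$,*

$$\mathbb P(j\in E_n)\le96e\,\alpha^{1/10}+(n+4L+6)e^{-L},$$

*where the last term is absent for $L=\infty$.*

*Proof.* Replace a fault of radius $R$ at $(l,n)$ by a *skeleton* of at most $9R$ point errors. The skeleton consists of the top and right sides of the square $l+[-R,R]^2$ at time $n-4R$, together with their common corner at each of the next $4R$ times.

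Under Toom's rule the two sides persist and the square fills by time $n$. By monotonicity, Toom's rule driven by all skeletons dominates $E_n$.

For a finite set $S$, let $N_S$ be the total number of skeleton points in $S$, counted with multiplicity. At most $9R|S|$ fault positions have a skeleton of radius $R$ that meets $S$. Expanding the product over fault positions and using (S2) gives

$$\big\langle\alpha^{-N_S/10}\big\rangle\le\exp\Big(|S|\sum_{R\ge1}9R\,\alpha^R\alpha^{-9R/10}\Big)\le e^{|S|}.$$

By Markov's inequality, $S$ is covered by skeletons with probability at most $(e\alpha^{1/10})^{|S|}$. The stability theorem now applies.

On the torus, radii may be capped at $L+1$, so the comparison can start at time $-4L-5$. For $L=\infty$, start it at time $-t$ and take the monotone limit $t\to\infty$. ∎

### B. Storing and displaying the pattern

Put $u=\varphi/(1+\sqrt{1-\varphi^2})$, so that $w=u$ means $s^x=\varphi$. Let $\Omega$ be the finite orbit of $u$ under $\Gamma$. Let $\tau$ be the time shift, $(\tau u)_j(n)=u_j(n+1)$.

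**The rule.** Let $\mathcal T$ be the set of point-group images of $\Delta_0$. A symbol $\sigma\in\Sigma=\{0,1\}^{\Omega\times\mathcal T}$ has one bit for each pair $(u',\Delta)$. Lattice symmetries and the flip act on $\Sigma$ by permuting these pairs. Define

$$(\mathcal R\sigma)_j(\tau u',\Delta)=\operatorname*{maj}_{l\in j+\Delta}\sigma_l(u',\Delta).$$

This rule commutes with all lattice symmetries and the flip. Write $[u']$ for the symbol whose bits equal one exactly for the pattern $u'$. The rule takes the constant field $[u']$ to $[\tau u']$.

**Records.** Fix integers $\ell\ge5$ and $M$. *Colors* take values in $\{\pm1,\dots,\pm M\}$. Given $\sigma$ and colors $c$ separated on $\Lambda(j,\ell)$, the *record* $e_j$ is the class of

$$\big(j,\ \sigma_j,\ c|_{\Lambda(j,\ell)}\big)$$

modulo lattice symmetries. The flip acts on $\sigma_j$ and reverses all colors, so the records form a signed alphabet.

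The record $e_j$ determines $c_j$. Together with the colors on $\Lambda(j,1)$, it also determines $\sigma_j$, because only the identity fixes $j$ and these distinct colors.

**Display.** For a site $o$ and $u'\in\Omega$, let $Y^{o,u'}$ be the solution of least $\ell^2$ norm of

$$(CY)_l=u'_l(0)\qquad\text{for }l\in\Lambda(o,\ell).$$

It exists because the rows of $C$ are independent. Being unique, it transforms covariantly under all the symmetries.

Let $o(j)$ be the site of smallest $|c|$ in $\Lambda(j,\ell)$, a standard way of cutting a lattice into cells [14]. Put $y(e_j)=Y_j^{o(j),u'}$ if $\sigma_j=[u']$, and $y(e_j)=0$ if $\sigma_j$ is not of this form. This is a well-defined odd function of the record. By construction,

$$\sigma_l=[u']\ \text{ and }\ o(l)=o(j)\ \text{ for all }l\in\Lambda(j,4)\quad\Longrightarrow\quad(Cy(e))_j=u'_j(0).\tag{S6}$$

Choose a code $v$ on the records with $|v-y|\le\epsilon/2000$. The magnet will hold the configuration $w=Cv(e)$, for which $p=Bv(e)$.

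**Decoding.** Let $\mathcal V$ be the finite set of values of $(Bv(e))_0$ for records separated on $\Lambda(0,6)$. Let $\gamma\in(0,1]$ be a lower bound on the gaps in $\mathcal V$. By (S5), a number within $\gamma/3$ of $\mathcal V$ identifies a record.

For a real field $a$, define $\operatorname{Dec}(a)_j$ by reading off the records on $\Lambda(j,1)$, then their central colors, and then $\sigma_j$. If this fails, return the all-zero symbol. The map $\operatorname{Dec}$ has range one and commutes with all the symmetries.

### C. One period of the drive

A period consists of a wait followed by $k+1$ layers, where $k$ is given by Lemma 4 with $r=\ell$. The layers have total range $r_1=6(k+1)$.

Let $\tilde w$ be the free Brownian endpoints of the wait, and $\tilde p=A^2\operatorname{Re}\tilde w$. For a mesh size $b$, round $\tilde p_j$ to the nearest number

$$a_j=\pm(m_j-\tfrac12)b,\qquad m_j=1,2,\dots$$

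Define the fresh color $c_j=\pm(m_j\bmod M)$, with the sign of $a_j$ and residues in $\{1,\dots,M\}$. Separated colors imply that $a$ is separated.

Let $F(a)_j$ be the value of $v$ on the record of $\mathcal R\operatorname{Dec}(a)$ with these colors. Set it to zero if the colors are not separated on $\Lambda(j,\ell)$. The function $F$ is odd, has range $\ell$ and commutes with lattice symmetries.

For bounded $\tilde w$, the values of $a$ form a signed alphabet. Choose a code $v_0$ on it. Take an odd continuous $f_0$ that equals $v_0(a)$ on each rounding cell, except in thin margins around $b\mathbb Z$. Lemma 4 supplies $f_1,\dots,f_k$. The layers $f_0,\dots,f_k$ then map $\tilde w$ to $CF(a)$, wherever the margins are avoided and the colors are separated.

We declare a fault at $j$ in each of the following cases.

1. The colors are not separated on $\Lambda(j,r_1)$.
2. Initially $|w_j|\le400\max|v|+1$, but $|\tilde w_j-w_j|>\gamma/400$.
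3. $|\tilde w_j|>\rho$.
4. $\tilde p_j$ lies in a margin.

To control these faults we use one further observation. On any fixed finite set of sites, $\tilde p$ has a joint density, because the rows of $A^2$ are independent. This density depends continuously in $L^1$ on $\mathcal D$ and on finitely many initial spins, so the possible densities form a compact family. As $b\to0$, the $|c_j|$ on that set therefore become independent and uniform on $\{1,\dots,M\}$, uniformly in the initial state.

For such colors, $o(l)=o(j)$ on $\Lambda(j,4)$ whenever the minimum of $|c|$ over $\Lambda(j,\ell+4)$ is unique and lies in $\Lambda(j,\ell-4)$. This fails with probability $O(1/\ell)$, plus a term that vanishes as $M\to\infty$.

The parameters can now be chosen in the following order.

- Choose $\ell$ so that the $O(1/\ell)$ term is below $\epsilon/4$. This fixes $k$ and $r_1$.
- Choose the required rareness, in terms of $\epsilon$, $r_1$ and $|\Sigma|$.
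- Choose $M$ so that collisions among independent uniform colors on a ball of radius $r_1$ are sufficiently unlikely. This fixes $v$ and $\gamma$.
- Choose the wait short enough for fault 2, and then $\rho$ large enough for fault 3.
- Choose $b<\gamma/10$ small enough for the colors to be nearly independent and uniform, which controls fault 1.
- Choose the margins thin enough for fault 4.
- Realize the wait and the layers by Lemmas 1 and 3, with total error at most $\delta=\min(\gamma/400,\epsilon/4)$, and then fix $\delta_0$.

Combine all faults and enlarge their radii by a constant depending only on $r_1$. By (R1)–(R3), the resulting field is as rare as required. At every site that it does not spoil, the period ends with

$$|w_l-(Cv(e))_l|\le\delta\qquad\text{on }\Lambda(j,3),\tag{S7}$$

where $e$ is the record field of $\mathcal R\operatorname{Dec}(a)$ with the fresh, separated colors. This holds whatever the state at the start of the period.

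### D. Proof of the theorem

**Part (a).** Let $u'\in\Omega$ correspond to $\varphi'$. Start from $w=Cv(e)$, with $\sigma\equiv[u']$ and colors separated on every ball of radius $r_1$. A greedy coloring provides these colors when $M$ is large. For small $\delta_0$, the allowed initial displacement changes each $w_l$ by at most $\delta$.

Let $\sigma(n)=\operatorname{Dec}(a)$, where $a$ is the rounded field in period $n=0,1,\dots$. Suppose $j$ is spoiled in neither period $n$ nor period $n+1$. By (S7) and the absence of fault 2, the rounded field of period $n+1$ differs from $Bv(e)$ on $\Lambda(j,1)$ by at most

$$36\cdot\frac{\gamma}{200}+\frac b2<\frac\gamma3 .$$

Decoding therefore succeeds, and

$$\sigma(n+1)_j=(\mathcal R\sigma(n))_j .$$

In the same way, $\sigma(0)_j=[u']$ unless $j$ is spoiled in period 0.

The bound (S2) holds conditionally in each period, so it multiplies over periods. By (R1), the maximum of the fault fields of consecutive periods is also rare in space-time.

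Fix $u''\in\Omega$ and $\Delta\in\mathcal T$. Let $E_n$ be the set of sites where the bit $(\tau^nu'',\Delta)$ of $\sigma(n)$ differs from that of $[\tau^nu']$. After a lattice symmetry taking $\Delta$ to $\Delta_0$, these sets satisfy the hypothesis of Lemma 5.

Sum the resulting bound over the finitely many bits and over $\Lambda(j,5)$. For sufficiently rare faults and large $L$, we obtain $\sigma(n)=[\tau^nu']$ on $\Lambda(j,5)$, except with probability

$$\epsilon/4+(n+1)e^{-L/2}.$$

Our choices also make the probability that $j$ is spoiled at most $\epsilon/4$, and the probability that $o(\cdot)$ is not constant on $\Lambda(j,4)$ at most $\epsilon/2$. Outside these three events, (S6) and (S7) give

$$|w_j((n+1)t_0)-u'_j(n+1)|\le\epsilon/5+\epsilon/4 .$$

Since $s^x=2\chi(w)$ has Lipschitz constant 2, Eq. (3) follows.

**Part (b).** The drift is Lipschitz and of finite range, so the infinite system has a unique solution and the Feller property.

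Let $\mathcal K$ be the set of initial laws that satisfy (3) for all $j$ and all $n\ge0$. It is convex. It is weakly compact, because the events in (3) are open. It is nonempty, because it contains the law reached in part (a) after one full temporal period of $\varphi'$.

The elements of the stabilizer of $\varphi'$ with zero time shift form a group $G_0$ that preserves $\mathcal K$. This group is virtually abelian and hence amenable. The $G_0$-invariant laws in $\mathcal K$ therefore form a nonempty compact convex set.

The stabilizer is generated by $G_0$ and one element of least positive time shift, which normalizes $G_0$. That element acts on the set just found by time evolution followed by a lattice symmetry and possibly the flip. This action is continuous and affine, so it has a fixed point by the Markov–Kakutani theorem.

The process started from this fixed point is invariant under the stabilizer. By that invariance it extends to all negative times, and it satisfies (3) for all $n\in\mathbb Z$.

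Finally, take $\epsilon<1/2$, and also less than half the smallest supremum distance between distinct images of $\varphi$. No state can then satisfy (3) for two different images. Every element of $\Gamma$ outside the stabilizer therefore changes the state. ∎
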